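\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\f}{\varphi}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title[Mutation-finite quivers with real weights, by hand]
{A computer-free classification of mutation-finite quivers with real weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the Felikson--Tumarkin classification of mutation-finite quivers with real weights. The list is obtained by mutating alternately at the two ends of one arrow. Finiteness of the exceptional mutation classes follows from a Pfaffian estimate and from Bessel's inequality. No computer is used.
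\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Quiver mutation comes from the theory of cluster algebras of Fomin and Zelevinsky~\cite{FZ1}, but its definition makes sense over the reals. A \emph{quiver} is a real skew-symmetric matrix $(b_{xy})$, drawn with an arrow $x\to y$ of \emph{weight} $b_{xy}$ whenever $b_{xy}>0$. The mutation $\mu_k$ adds $b_{xk}b_{ky}$ to $b_{xy}$ for every path $x\to k\to y$, and then reverses the arrows at $k$. A quiver is \emph{mutation-finite} if iterated mutations produce only finitely many quivers.

Felikson, Shapiro and Tumarkin found all mutation-finite integer matrices, both skew-symmetric~\cite{FST1} and skew-symmetrizable~\cite{FST2,FST3}. Quivers of types $H_3$ and $H_4$ were studied in~\cite{L,DT}. For arbitrary real weights, Felikson and Tumarkin settled rank $3$ in~\cite{FT1} and all higher ranks in~\cite{FT2}. The aim of this paper is a simpler proof of the latter result.

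To state it, put $\f=2\cos\frac\pi5$ and $\psi=2\cos\frac{2\pi}5$, so that
$$\f\psi=\f-\psi=1,\qquad \f^2=1+\f,\qquad \psi^2=1-\psi .$$
Let $W_d=\{2\cos\frac{j\pi}{d} : j\in\Z,\ 0\le j\le \frac d2\}$, let $g_d=2\cos\frac\pi d$, and let $w_d$ be the least positive element of $W_d$. We write $[a_1,\dots,a_k]$ for an arbitrarily oriented path with consecutive weights $a_1,\dots,a_k$.

Let $P$ be a quiver whose vertices carry \emph{labels} $m_x\ge0$. Its \emph{doubling} is obtained by adding two vertices $u,v$, a \emph{double arrow} $u\Rightarrow v$ of weight $2$, and arrows $v\to x\to u$ of weight $m_x$ for all $x\in P$. We need the following doublings.
\begin{itemize}
\item[-] $E_d$: here $P$ is one vertex with label $g_d$.
\item[-] $S_d(a,b)$: here $P$ has two vertices $x,z$ with labels $g_d,a$, and $b_{xz}=b$.
\item[-] $D(\dots)$: the brackets list the components of $P$. An entry $m$ is a single vertex with label $m$. An entry $m^*$ is an arrow of weight $\psi$ whose ends have labels $m$ and $0$.
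\end{itemize}

\begin{thmIntro}[Felikson--Tumarkin~\cite{FT2}]\label{main}
A connected non-integer quiver of rank at least $3$ is mutation-finite if and only if it arises from a triangulated orbifold or is mutation-equivalent to one of the following:
\begin{itemize}
\item[-] the $F$-type quivers $F_4$, $\widetilde F_4$, $F_4^{(*,+)}$, $F_4^{(*,*)}$ of~\cite{FST2};
\item[-] the $H$-type quivers
\begin{gather*}
[\f,1],\quad [\psi,1],\quad [\psi,\f],\\
[\f,1,1],\quad [\psi,1,1],\quad [\psi,1,\f],\quad [\psi,\f,1],\quad [\psi,\f,\psi],\\
D(\f,1),\quad D(\f^*),\quad D(\f^*,1),\quad D(\f,1,\psi),\quad D(\f^*,1^*);
\end{gather*}
\item[-] the quivers $E_d$ of rank $3$, where $d\ge5$;
\item[-] the three series of rank $4$: $S_d(w_d,0)$ and $S_d(0,w_d)$ for even $d\ge4$, and $S_d(w_d,w_d)$ for odd $d\ge5$.
\end{itemize}
\end{thmIntro}

The $H$-type representatives are chosen to suit the proof and need not be those drawn in~\cite{FT2}.

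Like~\cite{FT2}, we start from the classifications in rank $3$ and in the skew-symmetrizable case (Theorems~\ref{rank3} and~\ref{integer}). No statement of~\cite{FT2} is used. From that paper we keep the division by the highest denominator of the weights, the treatment of denominator $4$, and the idea of mutating to a double arrow. Its three main steps are replaced as follows.
\begin{itemize}
\item[-] High denominators are treated in~\cite{FT2} by a case analysis in ranks $4$ and $5$. Here one observation on periodic sequences bounds the rank and produces the three series (Proposition~\ref{peaks}).
\item[-] For denominator $5$, both directions are obtained in~\cite{FT2} by a computer search. We derive the list by hand. All of its members of rank at least $4$, except the classical quiver $H_4=[\f,1,1]$, are shown to be mutation-finite by a single argument (Proposition~\ref{Hfinite}).
\item[-] Finiteness for the series is proved in~\cite{FT2} by following a system of inequalities, one for each series, through all mutations. We use one bound on the Pfaffian (Proposition~\ref{series}).
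\end{itemize}

Several tools have earlier sources. Alternating mutations with real weights appear in~\cite{FT1,MO,AY}. The exclusion of small subquivers in Section~\ref{nodouble} is in the spirit of~\cite{FZ2}; Akagi and Yurikusa~\cite{AY} have treated directly the classes in which every weight has the form $2\cos\frac\pi m$. The partial reflections of Section~\ref{finite} come from~\cite{BGZ,FT1}, and signs determined by a cyclic order of the vertices are used by Fomin and Neville~\cite{FN}. The plane vectors which supply this order in Section~\ref{Htype} are modelled on rank and degree in the tubular case, cf.~\cite{BG}.

Section~\ref{three} contains the facts on rank $3$ and the main tool. Sections~\ref{high} and~\ref{low} prove the ``only if'' part of Theorem~\ref{main}, for high and low denominators respectively. Section~\ref{finite} proves the ``if'' part.

\section{Rank $3$ quivers and rotations}\label{three}

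\begin{notation}
\begin{itemize}
\item[]
\item Subquivers are always full. A \emph{triple} is a quiver of rank $3$. A \emph{triangle} and a \emph{square} are chordless cycles of lengths $3$ and $4$, not necessarily oriented. A \emph{star} is a tree with three arrows at a common vertex.
\item A quiver \emph{occurs} in $Q$ if it is a subquiver of a quiver mutation-equivalent to $Q$. Its whole mutation class then occurs in $Q$.
\item Mutations at sinks and sources connect all orientations of a tree, and all acyclic orientations of a cycle with a given number of clockwise arrows. We use this freely.
\item Suppose that $x\to k\to y$ are the only arrows at $k$ and that $x,y$ are not joined. To \emph{contract} $k$ is to mutate at $k$ and delete it. This replaces the two arrows by one, whose weight is the product of theirs.
\item The \emph{Markov constant} of a triple with weights $a,b,c\ge0$ is $C=a^2+b^2+c^2\mp abc$, with the minus sign for an oriented cycle. It is invariant under mutation~\cite{BBH}.
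\end{itemize}
\end{notation}

\begin{theorem}[{\cite[Theorem 6.11]{FT1}}]\label{rank3}
A connected triple is mutation-finite if and only if it is mutation-equivalent to the oriented triangle $(2,2,2)$, to some $E_d$ with $d\ge3$, or to one of $[1,1]$, $[\sqrt2,1]$, $[\f,1]$, $[\psi,1]$, $[\psi,\f]$.
\end{theorem}

The five paths have $C<4$, and the other quivers have $C=4$. The mutation rule gives the classes in Table~\ref{triples}.

\begin{table}[ht]
\caption{Small mutation classes of triples (the weights are unordered)}\label{triples}
$\begin{array}{l|l|l|l}
\text{class}&\text{paths}&\text{oriented triangles}&\text{acyclic triangles}\\ \hline
{}[1,1]&[1,1]&(1,1,1)&\\
{}[\sqrt2,1]&[\sqrt2,1]&(1,\sqrt2,\sqrt2)&\\
{}[\f,1]&[\f,1]&(1,\f,\f),\ (\f,\f,\f)&\\
{}[\psi,1]&[\psi,1]&(1,\psi,\psi)&(\psi,\psi,\psi)\\
{}[\psi,\f]&[\psi,\f]&(1,\f,\psi),\ (1,1,\f)&(1,1,\psi)\\ \hline
E_3&&(2,1,1)&(1,1,1)\\
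E_4&[\sqrt2,\sqrt2]&(2,\sqrt2,\sqrt2)&\\
E_5&&(2,\f,\f),\ (2,\psi,\psi),\ (\f,\f,\psi)&(\psi,\psi,\f)
\end{array}$
\end{table}

\begin{cor}\label{basic}
\begin{itemize}
\item[]
\item[(1)] If a triple has $C=4$ and its three numbers $|b_{xy}|$ lie in $W_d$, then the same holds for its mutations.
\item[(2)] A mutation-finite quiver with a double arrow is the doubling of its remaining vertices. If it is connected and non-integer, then no label equals $2$.
\end{itemize}
\end{cor}

\begin{proof}
(1) Let $x\to k\to y$ have weights $2\cos\alpha$, $2\cos\beta$. The equation $C=4$ is quadratic in $b_{yx}$ with roots $2\cos(\alpha\pm\beta)$, and $\mu_k$ exchanges the roots.

(2) A triple with weights $2,a,b$ has $C=4+(a\mp b)^2$. As $C\le4$, either $a=b=0$, or the triple is oriented and $a=b$. Let $x$ have label $2$, and let $y$ be a fourth vertex. Applying this to $u\Rightarrow v$ and $v\Rightarrow x$ gives $b_{yu}=b_{vy}\ge0$ and $b_{xy}=b_{yv}\ge0$. So $u,v,x$ form a connected component with integer weights.
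\end{proof}

Until the end of Section~\ref{low}, $Q$ is a connected mutation-finite non-integer quiver of rank at least $3$, which we may replace by any quiver in its class. Each arrow lies in a connected triple, so each weight is $2\cos\pi q$ with $q\in[0,\frac12)$ rational. The \emph{denominator} $d$ of $Q$ is the largest denominator of these $q$ over the mutation class. Since $Q$ is non-integer, $d\ge4$.

Let $x\to y$ be an arrow of weight $c$. Put $x_n=x$ for even $n$ and $x_n=y$ for odd $n$. The \emph{rotation} about $xy$ is the sequence $(Q_n)_{n\in\Z}$ with $Q_0=Q$ and $Q_{n+1}=\mu_{x_n}(Q_n)$. The \emph{profile} of a vertex $z\ne x,y$ is the sequence $z_n=b_{zx_n}(Q_n)$. Thus in $Q_n$ we have
$$b_{zx_n}=z_n,\qquad b_{x_nx_{n+1}}=c,\qquad b_{x_{n+1}z}=z_{n-1}.$$
With $[a]_+=\max(a,0)$, the mutation rule reads
\begin{gather}
z_{n-1}+z_{n+1}=c\,[z_n]_+,\label{rec}\\
b_{zr}(Q_{n+1})-b_{zr}(Q_n)=[z_n]_+[-r_n]_+-[-z_n]_+[r_n]_+.\label{inc}
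\end{gather}
A vertex joined to neither $x$ nor $y$ has zero profile, and its arrows never change. Any other profile has a positive term, by~\eqref{rec}. If $c=g_d$, we call $z$ \emph{Euclidean} when the triple $x,y,z$ is in the class of $E_d$.

\begin{lemma}\label{profiles}
\begin{itemize}
\item[]
\item[(1)] The profile of a Euclidean vertex has period $d+2$. A period consists of the numbers $2\cos\frac{j\pi}d$, $-\frac d2<j<\frac d2$, followed by $-w_d,-w_d$ for odd $d$, and by $0,-w_d,0$ for even $d$.
\item[(2)] If the triple $x,y,z$ is in the class of $[1,1]$, $[\f,1]$, $[\psi,1]$ or $[\psi,\f]$, then the profile of $z$ is periodic, with period
$$\begin{array}{lll}
\lambda\cdot(-1,0,1,\f,\f,1,0),&\lambda\in\{1,\psi\},&\text{if }c=\f;\\
\lambda\cdot(-1,0,1,\psi,-\psi,-\psi,\psi,1,0),&\lambda\in\{1,\f\},&\text{if }c=\psi.
\end{array}$$
If $c=1$, the period is $\lambda\cdot(-1,0,1,1,0)$ with $\lambda>0$, or $(-1,-\psi,1,\f,\psi)$ read in either direction.
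\end{itemize}
\end{lemma}

\begin{proof}
These sequences satisfy~\eqref{rec}, and a profile is determined by two consecutive terms. In (1), choose a positive term $z_n=2\cos\frac{j\pi}d$. Then $z_{n-1}=2\cos\frac{(j\pm1)\pi}d$ by the proof of Corollary~\ref{basic}(1), and both pairs appear in the stated sequence. In (2), every pair $(z_{n-1},z_n)$ allowed by Table~\ref{triples} appears in one of the stated sequences.
\end{proof}

\section{High denominators}\label{high}

\begin{prop}\label{peaks}
Let $d\ge5$. If two vertices are Euclidean for the same arrow of weight $g_d$, then $Q$ is mutation-equivalent to a member of one of the three series.
\end{prop}

\begin{proof}
Rotate about this arrow. By Lemma~\ref{profiles}, every non-zero profile has period $d+2$, and its non-positive terms occupy at most three consecutive residues. (For $d>5$ all non-zero profiles are Euclidean. Indeed, a connected triple with a weight of denominator $d$ is in the class of some $E_{d'}$ with $d\mid d'$ and $d'\le d$.)

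Let $z,r$ be Euclidean, and choose $n,n'$ with $z_n=r_{n'}=2$. Then $Q_n$ has the double arrow $z\Rightarrow x_n$. By Corollary~\ref{basic}(2), all other profiles are non-positive at $n$, and no vertex of zero profile is joined to $z$. The same holds for $r$ and $n'$. Since $r_n\le0$, the residues of $n$ and $n'$ are at distance at least $\frac d2>2$. So no third non-zero profile can be non-positive at both. As $Q$ is connected, it has rank $4$.

Thus $Q_n$ is the doubling of $x_{n+1}$ and $r$, which have labels $g_d$ and $-r_n$ and are joined with weight $|r_{n-1}|$. The pair $(r_{n-1},r_n)$ is $(\pm w_d,-w_d)$ for odd $d$, and is $(\pm w_d,0)$ or $(0,-w_d)$ for even $d$. These are the three series, up to the direction of the arrow $xz$ in $S_d(a,b)$. Mutating $S_d(0,w_d)$ or $S_d(w_d,w_d)$ at $z$ gives a copy of the same quiver with this arrow reversed; in the second case, use $g_d+w_d^2=2$.
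\end{proof}

\begin{cor}\label{large}
If $d>5$, then $Q$ is mutation-equivalent to $E_d$ or to a member of one of the three series.
\end{cor}

\begin{proof}
As noted above, $E_d$ occurs, say on $u,v,x$. If the rank exceeds $3$, some fourth vertex is joined to this triple, hence to $u$ or $x$. That vertex and $v$ are both Euclidean for the arrow $xu$.
\end{proof}

\section{Low denominators}\label{low}

\subsection{Denominator $4$}
The weights of the diagrams in~\cite{FST2,FST3} are the squares of ours. In our terms, the classification proved there is as follows.

\begin{theorem}[\cite{FST2,FST3}]\label{integer}
Consider a connected non-integer quiver of rank at least $3$ such that the matrix $(\varepsilon_xb_{xy}/\varepsilon_y)$ is integer for some $\varepsilon_x>0$. It is mutation-finite if and only if it arises from a triangulated orbifold, or is mutation-equivalent to one of the four $F$-type quivers or to one of $\widetilde G_2$, $G_2^{(*,+)}$, $G_2^{(*,*)}$. The last three contain the weight $\sqrt3$.
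\end{theorem}

Let $d=4$, so that the weights are $1,\sqrt2,2$. A chordless cycle can be contracted to a triangle with the same product of weights, and this product is an integer by Table~\ref{triples}. So every chordless cycle, and hence every cycle, has an even number of weights $\sqrt2$. We can therefore choose $\varepsilon_x\in\{1,\sqrt2\}$ to differ across exactly the arrows of weight $\sqrt2$. By Theorem~\ref{integer}, $Q$ arises from an orbifold or is of type $F$.

\subsection{Denominator $5$: excluded subquivers}
From now on $d=5$. The weights $\f$ and $\psi$ are called \emph{golden}. Every quiver in the class has a golden arrow, since mutation preserves the property of having all weights in $\Z[\sqrt2]$.

\begin{lemma}\label{approach}
The weight $\sqrt2$ does not occur. If a double arrow occurs, then some quiver in the class has a double arrow at distance at most $1$ from a golden arrow.
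\end{lemma}

\begin{proof}
Let an arrow $e$ be at distance $l\ge1$ from a golden arrow $f$, and let $z$ be the last vertex outside $f$ on a shortest path from $e$ to $f$. Rotate about $f$. All profiles lie in $\Z[\f]$, by Table~\ref{triples}. Equation~\eqref{rec} at a positive term shows that the profile of $z$ is not rational, so $z$ acquires a golden arrow. The earlier vertices of the path have zero profile, so the path from $e$ to $z$ survives. Thus we have reduced $l$.

If $l\ge2$, the arrow $e$ is unchanged, which proves the second claim. In any case its entry changes by an element of $\Z[\f]$, by~\eqref{inc}. Since $\sqrt2$ is the only possible weight outside $\Z[\f]$, an arrow of weight $\sqrt2$ keeps this weight, and we reach $l=0$. This contradicts Table~\ref{triples}.
\end{proof}

The next lemma is a direct application of the mutation rule. An acyclic triple with third weight $0$ is a path.

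\begin{lemma}\label{calc}
Let $z\to x\to y\to r$ have weights $\lambda,c,\lambda'$ with $c$ golden. Suppose $b_{zy}=b_{xr}=0$, and put $b=b_{rz}$.
\begin{itemize}
\item[(1)] After mutations at $y,x$, the triangle $x,y,r$ has weights $c,c\lambda',c\lambda'$, while $b_{xz}=\lambda$, $b_{yz}=0$ and $b_{rz}=b-c\lambda\lambda'$.
\item[(2)] If $c=\f$, mutations at $y,x,y$ make $z,x,r$ an acyclic triple $(\lambda,\lambda',|b-\f\lambda\lambda'|)$.
\item[(3)] If $c=\psi$, mutations at $y,x,y,x$ make $z,y,r$ an acyclic triple $(\psi\lambda,\psi\lambda',|b|)$.
\item[(4)] If $c=\psi$ and $b=0$, mutations at $r,x,y,x$ make $z,y,r$ an acyclic triple $(\psi\lambda,\psi\lambda',\psi^2\lambda\lambda')$.
\end{itemize}
\end{lemma}

\begin{cor}\label{trees}
The paths $[1,\f,1]$, $[1,\psi,1]$, $[1,\psi,\f]$ do not occur. For golden $c$, neither do $[c,c]$, $[c,1,c]$ and the star $(1,1,c)$. If $[\f,\psi,\f]$ or the star $(1,\f,\psi)$ occurs, then so does a double arrow.
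\end{cor}

\begin{proof}
The paths with golden middle weight are covered by Lemma~\ref{calc}(2),(4) and Table~\ref{triples}. The path $[c,c]$ is not in the table, and $[c,1,c]$ contracts to it. In the star $(1,1,c)$, direct only the golden arrow inwards and mutate at the centre; the leaves then form $[c,c]$. In the star $(1,\f,\psi)$, direct only the arrow of weight $1$ inwards, and mutate at the centre and then at the leaf of weight $\f$. This gives the acyclic triangle $(\psi,\psi,\f)$, which is in the class of $E_5$.
\end{proof}

\subsection{Denominator $5$: classes with a double arrow}
Here $Q$ is the doubling of $P$, with labels in $\{0,\psi,1,\f\}$. Since $u$ is a sink of $P\cup\{u\}$, it forms an acyclic triple with any two vertices of $P$. The following two moves do not use mutation-finiteness.

\begin{lemma}\label{moves}
\begin{itemize}
\item[]
\item[(I)] Let $x,y\in P$ be joined with weight $\psi$. Mutations at $x$ and $y$ turn their labels $(\lambda,0)$ into $(\psi\lambda,\psi\lambda)$, and conversely. The double arrow is preserved, as are the arrows at vertices of $P$ joined to neither $x$ nor $y$.
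\item[(II)] Let $P$ have a component $\f$ or $\f^*$. Mutations replace it by the component $\psi$ or $1^*$ respectively, multiply all other labels by $\f$, and change nothing else in $P$.
\end{itemize}
\end{lemma}

\begin{proof}
(I) Let $m_x=\lambda$ and $m_y=0$. Mutating at $y$ if necessary, assume $x\to y$, and rotate about this arrow. For $n=-1,\dots,4$, the profiles of $u$ and $v$ are $\lambda(0,-1,0,1,\psi,-\psi)$ and $\lambda(0,1,\psi,-\psi,-\psi,\psi)$. By~\eqref{inc}, the entry $b_{uv}$ changes by $\lambda^2(-1+\psi+\psi^2)=0$. So $Q_4$ is as required.

(II) Let $x$ have label $\f$, with the leaf $x'\to x$ in the case $\f^*$. Let $y$ be any other vertex of $P$, with label $m$. Five mutations give
$$\begin{array}{c|rrr|rrr|rrr}
&b_{uv}&b_{vx}&b_{xu}&b_{x'u}&b_{x'v}&b_{x'x}&b_{yu}&b_{yv}&b_{yx}\\ \hline
&2&\f&\f&0&0&\psi&m&-m&0\\
\mu_x&-\psi&-\f&-\f&1&0&-\psi&m&-m&0\\
\mu_u&\psi&-\psi&\f&-1&0&1&-m&-m&\f m\\
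\mu_v&-\psi&\psi&\f&-1&0&1&-\f m&m&m\\
\mu_u&\psi&\psi&-\f&1&-\psi&-\psi&\f m&0&-\f m\\
\mu_v&-\psi&-\psi&-2&\psi&\psi&-\psi&\f m&0&-\f m
\end{array}$$
No other entry changes, because at each step the entries of $x'$ and of the vertices $y$ at the mutated vertex never have opposite signs. The result is a doubling with double arrow $u\Rightarrow x$, in which $y$ has label $\f m$ and $v,x'$ have label $\psi$. If $x'$ is present, apply (I) to $v,x'$.
\end{proof}

\begin{lemma}\label{zero}
Let a vertex $x\in P$ of label $m>0$ be joined with weight $b$ to a vertex $y\in P$ of label $0$. Then $(m,b)$ is $(1,1)$, $(1,\psi)$ or $(\f,\psi)$.
\end{lemma}

\begin{proof}
The vertices $u,x,y$ form the path $[m,b]$, which leaves four pairs to exclude. Assume $x\to y$, and mutate at $x$ and then at $y$. This gives
$$b_{uv}=2-m^2,\quad b_{ux}=m,\quad b_{vx}=m(b^2-1),\quad b_{xy}=b,\quad b_{yv}=mb,\quad b_{uy}=0.$$
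For $(1,\f)$ and $(\psi,\f)$, the triangle $u,v,x$ is acyclic with weights $(1,1,\f)$ or $(\f,\psi,1)$. For $(\f,1)$, apply Lemma~\ref{calc}(2) to $v\to u\to x\to y$. For $(\psi,1)$, mutate at $u$ and apply Lemma~\ref{calc}(3) to $x\to y\to v\to u$. In both cases we get an acyclic triangle $(\psi,1,\psi)$. None of these acyclic triangles is in Table~\ref{triples}.
\end{proof}

\begin{prop}\label{double}
If $d=5$ and a double arrow occurs, then $Q$ is mutation-equivalent to $E_5$, to $S_5(\psi,\psi)$, or to one of the five quivers $D(\dots)$ in Theorem~\ref{main}.
\end{prop}

\begin{proof}
Assume that $Q$ is not equivalent to $S_5(\psi,\psi)$.

\smallskip\noindent\textbf{Step 1: we may assume that some label is $\f$.}
It is enough to find a golden label, since then $E_5$ occurs. By Lemma~\ref{approach} we may assume that either there is one, or $P$ has a golden arrow with labels $(1,0)$ or $(1,1)$. Its weight is $\psi$, by Lemma~\ref{zero} and Table~\ref{triples} respectively. Move (I) now gives a golden label.

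\smallskip\noindent\textbf{Step 2: a vertex $x$ of label $\f$ is unique, and its component in $P$ is $\f$ or $\f^*$.}
By Proposition~\ref{peaks}, $v$ is the only Euclidean vertex for the arrow $xu$. So any other vertex of positive label forms a path with $u$ and $x$. Its label is therefore not $\f$, and it is not joined to $x$. Hence every neighbour $y$ of $x$ in $P$ has label $0$, and $xy$ has weight $\psi$ by Lemma~\ref{zero}.

Suppose that a third vertex $z\in P$ is joined to $x$ or $y$. If $m_z>0$, then $z$ is joined to $y$, and $m_z=1$ by Lemma~\ref{zero}. Contracting $y$ in the non-oriented square $u,x,y,z$ gives an acyclic triangle containing the weights $\f$ and $1$, which is impossible. So $m_z=0$, and $z$ is joined to $y$ because $[\psi,\psi]$ does not occur.

The rotation about $yz$ preserves the labels, so the profile of $x$ takes only the values $0,\pm\psi$. By~\eqref{rec} at a positive term, either $yz$ has weight $1$ and the profile has a zero, or $yz$ has weight $2$. In the first case $[\f,\psi,1]$ occurs on $u,x,y,z$, contrary to Corollary~\ref{trees}. In the second case, $x$ and $u$ have labels $\psi$ and $0$ for the double arrow $yz$, contrary to Lemma~\ref{zero}.

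\smallskip\noindent\textbf{Step 3: the other components.}
Move (II) now applies, and turns labels $1$ into $\f$. So, by Step~2, at most one vertex has label $1$, and its component is $1$ or $1^*$.

Two vertices of label $\psi$ are joined with weight $\psi$ or $\f$. The weight $\f$ is impossible, as Move (II) would give an acyclic triangle $(1,1,\f)$. So Move (I) turns their labels into $(1,0)$, leaving intact the components that contain the labels $\f$ and $1$. This cannot be done twice, as the label $1$ is unique. We may therefore assume that at most one vertex has label $\psi$. It is isolated in $P$, by Lemma~\ref{zero}.

Every component of $P$ has a positive label, since $Q$ is connected. So $P$ consists of $\f$ or $\f^*$, possibly $1$ or $1^*$, and possibly $\psi$. If there are three components, none has an asterisk: Move (I) applied to $\f^*$ would give the star $(1,1,\psi)$ centred at $u$, and applied to $1^*$ it would give $[\psi,\psi]$. Finally, $D(\f)=E_5$, and Move (II) gives the equivalences
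\begin{equation}\label{equiv}
D(\f,1)\sim D(\f,\psi),\qquad D(\f^*,1)\sim D(\f,1^*)\sim D(\f^*,\psi)\sim D(1^*,1).
\end{equation}
This covers all cases.
\end{proof}

\subsection{Denominator $5$: classes without double arrows}\label{nodouble}
Now the classes of $E_3$ and $E_5$ do not occur, so the only acyclic triangles are $(1,1,\psi)$ and $(\psi,\psi,\psi)$. Put $c=\psi$ if the weight $\psi$ occurs, and $c=\f$ otherwise. By Corollary~\ref{trees},
\begin{equation}\label{N}
\text{every star has weights $(1,1,1)$, and no path $[\lambda,c,\lambda']$ occurs.}
\end{equation}
A \emph{$c$-leaf} is a vertex with a single arrow, of weight $c$. If all profiles about an arrow of weight $c$ vanish at $n$, then $x_n$ is a $c$-leaf of $Q_n$. By Lemma~\ref{profiles}(2), such an $n$ exists whenever only one profile is non-zero.

\begin{lemma}\label{square}
A non-oriented square occurring in $Q$ has weights $1,1,1,\psi$ and is mutation-equivalent to $[\psi,\f,\psi]$.
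\end{lemma}

\begin{proof}
Contracting any vertex gives an acyclic triangle. It is not $(\psi,\psi,\psi)$, since the square does not contain $[\psi,\psi]$. So all weights of the square are $1$ or $\psi$, and their product is $\psi$. If three arrows point the same way, Lemma~\ref{calc}(3) gives an acyclic triangle $(\psi,\psi,1)$, which is impossible. So we may assume $r\to x\to y$ and $r\to z\to y$, with $xy$ of weight $\psi$. Mutations at $z,x,y,r$ give $[\psi,\f,\psi]$.
\end{proof}

\begin{lemma}\label{pair}
Let $z,r$ have non-zero profiles about an arrow $xy$ of weight $c$, with factors $\lambda,\lambda'$ as in Lemma~\ref{profiles}(2), and with no common zero. Then one of the following holds.
\begin{itemize}
\item[(a)] $\lambda=\lambda'=1$, and $[\psi,\f,\psi]$ occurs.
\item[(b)] In some $Q_n$, the vertices $z,r$ are not joined, one of them forms a triangle $(c,c,c)$ with $x,y$, and the other is joined to just one of $x,y$.
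\end{itemize}
Both the alternative and $n$ can be chosen to depend only on the two profiles.
\end{lemma}

\begin{proof}
Let $(e_n)$ be the profile with factor $1$ and $e_0=-1$. Its zeros are at $\pm1$ modulo the period. Up to a shift and an exchange of $z$ and $r$, we have $z_n=\lambda e_n$ and $r_n=\lambda'e_{n+j}$, where $j$ is at most half the period. There is no common zero, so $j\in\{1,3,4\}$.

\smallskip\noindent\textbf{Case $j=1$.}
In $Q_1$, the only arrows between $z,r$ and $x,y$ are $z\to x_0$ and $r\to x_1$, of weights $\lambda,\lambda'$. By~\eqref{N}, $z$ and $r$ are joined. The resulting square is non-oriented, and Lemma~\ref{square} gives (a).

\smallskip\noindent\textbf{Case $j=3$.}
After renaming the vertices, $Q_{-1}$ contains a path $z\to x\to y\to r$ as in Lemma~\ref{calc}, with $b\ne0$ by~\eqref{N}. We claim that $b=c\lambda\lambda'$ and that one of $\lambda,\lambda'$ equals $1$. Then (b) follows from Lemma~\ref{calc}(1), applied to this quiver or to its opposite.

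If $c=\f$, then $\lambda=\lambda'=1$ and there are no acyclic triangles, so $b=\f$ by Lemma~\ref{calc}(2). If $c=\psi$, Lemma~\ref{calc}(3) gives $|b|=\psi$ for $\lambda=\lambda'$, and $|b|=1$ otherwise. By Lemma~\ref{square} the square is oriented, so $b>0$. It remains to exclude $\lambda=\lambda'=\f$. In that case Lemma~\ref{calc}(2), applied to the sides $\psi,\f,\psi$, would give an acyclic triangle $(\psi,\psi,1)$.

\smallskip\noindent\textbf{Case $j=4$, $c=\psi$.}
Here $z_nr_n\ge0$ for all $n$, so $b=|b_{zr}|$ is constant. For $n=7$ and $n=2$ we see acyclic triples $(\lambda,\lambda',b)$ and $(\lambda,\psi\lambda',b)$. They cannot both be triangles, so $b=0$. As $[\f,\f]$ does not occur, $\lambda'=1$ or $\lambda=1$. Then (b) holds with $n=1$ or $n=5$ respectively.
\end{proof}

\begin{prop}\label{rank4}
If $Q$ has rank $4$, then it is mutation-equivalent to one of the paths $[\f,1,1]$, $[\psi,1,1]$, $[\psi,1,\f]$, $[\psi,\f,1]$, $[\psi,\f,\psi]$, with first weight $c$.
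\end{prop}

\begin{proof}
Rotate about an arrow $xy$ of weight $c$. Either we obtain a $c$-leaf, or Lemma~\ref{pair} applies. In case (a) we are done. In case (b), let $x,y,r$ be the triangle, with $z$ joined to $x$. Only $x$ has non-zero profile about $yr$, so again we obtain a $c$-leaf.

So let $y$ be a $c$-leaf joined to $x$. The other two vertices are joined, by~\eqref{N}. Rotate about their arrow. The profile of $x$ has no term $\pm c$, because $[c,c]$ does not occur. By Lemma~\ref{profiles}(2) it has a zero, and at that moment the quiver is a path $[c,a,b]$. Corollary~\ref{trees} leaves only the five listed paths.
\end{proof}

\begin{lemma}\label{noleaf}
If $Q$ has rank $5$, then no quiver in its class has a $c$-leaf.
\end{lemma}

\begin{proof}
Let $y$ be a $c$-leaf joined to $x$. By~\eqref{N}, the other neighbours of $x$ are pairwise joined. So the remaining three vertices form a connected triple, and mutations inside it make it a path $z-t-r$. Up to symmetry, $x$ is now joined to $t$ only, to $z$ only, or to $z$ and $t$. In the first case the star at $t$ has weights $(1,1,1)$, and contracting $x$ contradicts~\eqref{N}. The second case reduces to the third by reorienting the path and mutating at $z$.

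It remains to exclude the following shape: a triangle $x,z,t$, with a $c$-leaf $y$ at $x$ and a leaf $r$ at $t$. Let $m,a,b$ be the weights of $xt$, $xz$, $zt$. Using sink and source mutations, and passing to the opposite quiver if needed, assume $z\to x\to t$ and $y\to x$. In $\mu_x(Q)$ the vertices $y,z,r$ are pairwise not joined, and $yt$ has weight $cm$. By~\eqref{N},
\begin{equation}\label{bull}
\text{in $\mu_x(Q)$, either $b_{zt}=0$ or $|b_{zt}|=cm=1$.}
\end{equation}
If $m=1$, the first option holds. A further mutation at $y$ gives $xt$ the weight $|c^2-1|=c$, and the path $z-x-t-r$ contradicts~\eqref{N}. Also $m\ne c$. So every quiver of this shape in the class has $c=\psi$ and $m=\f$, and its triangle is oriented.

The mutation $\mu_z$ replaces $m$ by $|ab-\f|$, which is not $\f$ and must therefore be $0$. Hence $\{a,b\}=\{1,\f\}$. If $a=\f$, then $zt$ has weight $\f^2-1=\f$ in $\mu_x(Q)$, contrary to~\eqref{bull}. If $b=\f$, then $\mu_z(Q)$ is a path $[\psi,1,\f,k]$, and $k=\psi$ by Corollary~\ref{trees}. So $r$ is a $c$-leaf too, and exchanging the roles of $y$ and $r$ returns us to the case $a=\f$.
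\end{proof}

\begin{prop}\label{rank5}
The rank of $Q$ is at most $4$.
\end{prop}

\begin{proof}
Otherwise, pass to a connected subquiver of rank $5$ with a golden arrow, and define $c$ for this subquiver. By Proposition~\ref{rank4} we may assume that it contains a path $y-x-z-t$ with $yx$ of weight $c$. Take this path to be $[\psi,\f,\psi]$ if the latter occurs; the profile of $z$ about $xy$ then has factor $\lambda=\f$. Let $r$ be the fifth vertex.

Rotate about $xy$. The profile of $t$ is zero. By Lemma~\ref{noleaf}, Lemma~\ref{pair} applies to $z$ and $r$, and (a) is excluded by the choice of the path. Consider the quiver $Q_n$ from (b), and call $x$ the end of the arrow which is joined to both $z$ and $r$.

Suppose that $t$ and $r$ are not joined. If $z$ lies in the triangle, the path $r-x-z-t$ contradicts~\eqref{N}. If $r$ does, then only $x$ has non-zero profile about $yr$, which contradicts Lemma~\ref{noleaf}.

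Suppose that $t$ and $r$ are joined. If $z,t,r$ is a directed path, then $\mu_t$ joins $z$ to $r$ without changing their profiles, contrary to the last claim of Lemma~\ref{pair}. Otherwise $t,z,x,r$ is a non-oriented square. By Lemma~\ref{square}, $[\psi,\f,\psi]$ occurs, so $\lambda=\f$. Then $z$ does not lie in the triangle $(\psi,\psi,\psi)$, and $zx$ has weight $\f$. This contradicts Lemma~\ref{square}.
\end{proof}

Together with Theorem~\ref{rank3}, Corollary~\ref{large}, the case $d=4$ and Proposition~\ref{double}, Propositions~\ref{rank4} and~\ref{rank5} prove the ``only if'' part of Theorem~\ref{main}.

\section{Finiteness of the mutation classes}\label{finite}

Rank $3$, orbifolds and type $F$ are covered by Theorems~\ref{rank3} and~\ref{integer}. For the other quivers it suffices to show that finitely many weights occur. Regard $(b_{xy})$ as the matrix of a skew-symmetric form in a basis $(\mathbf e_x)$. Then $\mu_k$ is the change of basis
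\begin{equation}\label{basis}
\mathbf e_k\mapsto-\mathbf e_k,\qquad \mathbf e_x\mapsto\mathbf e_x+[b_{xk}]_+\mathbf e_k\quad(x\ne k).
\end{equation}
In particular, the absolute value of the Pfaffian is a mutation invariant. By a \emph{root} we mean a vector $\alpha$ of a Euclidean space with $(\alpha,\alpha)=2$.

\subsection{The rank $4$ series}

\begin{prop}\label{series}
The members of the three series are mutation-finite.
\end{prop}

\begin{proof}
Fix $d$ and put $w=w_d$. Call a quiver of rank $4$ \emph{flat} if $|\Pf|\le2w$ and
\begin{itemize}
\item[(i)] there are roots $\alpha_x\in\R^2$ with $|(\alpha_x,\alpha_y)|=|b_{xy}|\in W_d$ for $x\ne y$;
\item[(ii)] every triple in it has $C=4$;
\item[(iii)] it is not a non-oriented square.
\end{itemize}
Each $S_d(a,b)$ in the series is flat. Indeed, $|\Pf|=2b$, and $g_d,a,b$ are twice the cosines of the angles of a Euclidean triangle. Take its normals for $\alpha_u,\alpha_x,\alpha_z$, and put $\alpha_v=\alpha_u$.

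Let $Q$ be flat. We show that $Q'=\mu_k(Q)$ is flat, which is clear if $k$ is a sink or a source. Otherwise, up to taking the opposite quiver, we can order the vertices as $x<k<y<z$ so that $b_{xk}>0$ and $b_{ky},b_{kz},b_{yz}\ge0$. By Corollary~\ref{basic}(1), all $|b'_{ij}|$ with $i\ne j$ lie in $W_d$, and the triples of $Q'$ containing $k$ have $C=4$.

\emph{Neither $Q$ nor $Q'$ contains all three arrows $y\to x$, $x\to z$, $y\to z$.} Suppose that $Q$ does. Then all three terms of
$$\Pf=b_{xk}b_{yz}+b_{yx}b_{kz}+b_{xz}b_{ky}$$
are non-negative. If $b_{kz}>0$, then $\Pf\ge w(b_{xk}+b_{yx}+b_{ky})$. Otherwise $b_{ky}>0$, and $\Pf\ge w(b_{xk}+b_{xz})$. Each bracket is the sum of the weights of a connected triple containing $k$. As these weights are at most $2$, the square of their sum exceeds $C=4$. So $\Pf>2w$, a contradiction. The same argument applies to the opposite of $Q'$, with $y$ and $z$ exchanged.

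It follows that the formula
\begin{equation}\label{markov}
C=b_{ij}^2+b_{jl}^2+b_{il}^2+b_{ij}b_{jl}b_{il}\qquad(i<j<l)
\end{equation}
holds for all triples of $Q$, and for the triple $x,y,z$ of $Q'$. On the other hand, three roots in a plane have zero Gram determinant, so $a_{ij}=-(\alpha_i,\alpha_j)$ satisfy
\begin{equation}\label{gram}
4=a_{ij}^2+a_{jl}^2+a_{il}^2+a_{ij}a_{jl}a_{il}.
\end{equation}
Thus the numbers $a_{ij}$ and $b_{ij}$, $i<j$, have equal products along each triangle of $Q$. The same holds if $Q$ is a square. It is then $x\to k\to y\to z\to x$, so the product of the $b_{ij}$ is negative. So is that of the $a_{ij}$, because $\alpha_x\perp\alpha_y$ and $\alpha_k\perp\alpha_z$ give $a_{xk}a_{xz}+a_{ky}a_{yz}=0$.

The products agree on all chordless cycles, so after changing the signs of some roots we have $a_{ij}=b_{ij}$ for all $i<j$. Replace $\alpha_x$ by its reflection $\alpha_x+b_{xk}\alpha_k$. Then $a_{xy}$ and $a_{xz}$ become $b'_{xy}$ and $b'_{xz}$. This gives (i) for $Q'$, and (ii) follows from~\eqref{markov} and~\eqref{gram}. Finally, suppose that $Q'$ is a non-oriented square. Then $x,y,z$ form in $Q'$ a path with $C=4$, and in $Q$ an acyclic triangle containing its two arrows. This triangle has $C>4$, a contradiction.
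\end{proof}

\subsection{The $H$-type quivers}\label{Htype}

The idea is to write the skew-symmetric form as a determinant in the plane plus an error which never exceeds the weight of an arrow. The plane then orders the vertices cyclically, and this order keeps mutations in step with reflections.

\begin{prop}\label{Hfinite}
The quivers $D(\f^*,1^*)$ and $D(\f,1,\psi)$ are mutation-finite.
\end{prop}

\begin{proof}
\textbf{Step 1: the roots.}
Direct the arrows of $P$ towards the vertices of label $0$. Let $V$ be the Euclidean space with a basis of roots $\alpha_x$, $x\in P$, such that $(\alpha_x,\alpha_y)=-|b_{xy}|$ for $x\ne y$. Define a skew-symmetric form on $V$ by $\omega(\alpha_x,\alpha_y)=b_{xy}$. Define $\alpha_v=-\alpha_u\in V$ by $(\alpha_v,\alpha_x)=-m_x$.

For $D(\f,1,\psi)$ we have $\omega=0$ and $(\alpha_v,\alpha_v)=(\f^2+1+\psi^2)/2=2$. For $D(\f^*,1^*)$, the space $V$ is the orthogonal sum of two planes. The projection of $\alpha_v$ to the plane of $x\to x'$ is $-m_x(2\alpha_x+\psi\alpha_{x'})/(4-\psi^2)$, so $(\alpha_v,\alpha_v)=2(\f^2+1)/(4-\psi^2)=2$. Here $\omega(\alpha,\beta)=\tau(J\alpha,\beta)$, where $J$ rotates each plane by a right angle and $\tau=\psi/\sqrt{4-\psi^2}$.

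Let $L$ be the $\Z[\f]$-span of all these roots. Scalar products on $L$ lie in $\Z[\f]$, and the Gram matrix of the basis stays positive definite under Galois conjugation. So the scalar product of two roots of $L$ and its conjugate both lie in $[-2,2]$. This product is therefore one of $0,\pm\psi,\pm1,\pm\f,\pm2$.

\smallskip\noindent\textbf{Step 2: the invariant.}
We show that every quiver in the mutation class admits roots $\alpha_x$ spanning $L$, and non-zero vectors $p_x\in\R^2$ with arguments $\theta_x$ in an open interval $I$ of length $2\pi$, such that for $x\ne y$
\begin{itemize}
\item[(A)] $b_{xy}=\det(p_x,p_y)+\omega(\alpha_x,\alpha_y)$;
\item[(B)] if $b_{xy}\ge0$, then $(\alpha_x,\alpha_y)=-b_{xy}$ for $\theta_x\le\theta_y$, and $(\alpha_x,\alpha_y)=b_{xy}$ for $\theta_x>\theta_y$.
\end{itemize}
By Step 1, this proves the proposition. For the initial quiver take $I=(0,2\pi)$ and
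$$p_u=(1,1),\qquad p_v=(-1,1),\qquad p_x=(0,-n_x)\quad(x\in P),$$
where $n_x=m_x-\omega(\alpha_v,\alpha_x)$. All $n_x$ are positive: for an arrow $x\to x'$ of $P$ we get $n_x=m_x(1-\tau^2)$ and $n_{x'}=2m_x\psi/(4-\psi^2)$. Conditions (A) and (B) are immediate.

\smallskip\noindent\textbf{Step 3: three consequences.}

(1) \emph{If the roots span $L$ and (A) holds, then all $p_x$ are non-zero.} Suppose $p_x=0$. If $\omega=0$, then $x$ is isolated, but mutation preserves connectedness. Otherwise, (A) shows that $\tau J\alpha_x$ pairs with $L$ into $\Z[\f]$. The initial roots of a subquiver $[\psi,\f,1]$ have Gram determinant $\psi^2$, a unit, so $\tau J\alpha_x$ lies in their $\Z[\f]$-span. But its scalar square $2\tau^2=2\psi^3/\sqrt5$ is not in $\Z[\f]$.

(2) \emph{If (A) holds and $b_{xy}=|(\alpha_x,\alpha_y)|>0$, then $\det(p_x,p_y)\ge0$.} This is clear, with strict inequality, if $\omega=0$. Otherwise, Bessel's inequality for the orthogonal roots $\alpha_x,J\alpha_x$ gives
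$$|\omega(\alpha_x,\alpha_y)|\le\tau\sqrt{4-b_{xy}^2}\le\psi\le b_{xy}.$$
Moreover, $\det(p_x,p_y)=0$ only if $b_{xy}=\psi$ and $\alpha_y$ lies in the plane of $\alpha_x,J\alpha_x$, which is then also the plane of $\alpha_y,J\alpha_y$.

(3) \emph{If (A) and (B) hold, a vertex $k$ has at most one neighbour $x$ with $p_x$ parallel to $p_k$.} If $x,y$ were two, the lines of $\alpha_x,\alpha_y$ would lie in one plane with that of $\alpha_k$, each at angle $2\pi/5$ to it. Then $|b_{xy}|\in\{2,\f\}$, although $p_x$ and $p_y$ are parallel. This contradicts (2).

\smallskip\noindent\textbf{Step 4: mutation at $k$.}
After a small shift of $I$, it contains $[\theta_k-\pi,\theta_k]$ or $[\theta_k,\theta_k+\pi]$. Reversing all arrows, reflecting the plane and changing the sign of $\omega$ exchanges the two cases. So assume that $\Pi=[\theta_k-\pi,\theta_k]$ lies in $I$.

Apply~\eqref{basis} to both the $\alpha_x$ and the $p_x$. Then (A) is preserved. If $x\to k$, then $\theta_x\in\Pi$ by (2), so $(\alpha_x,\alpha_k)=-b_{xk}$. Thus $\alpha_k$ and these $\alpha_x$ are reflected in $\alpha_k$, and we again have roots spanning $L$. By (1), the new vectors $p'_x$ are non-zero. We take $\theta'_k=\theta_k-\pi$, and $\theta'_x\in\Pi$ for $x\to k$. The other vertices keep their data.

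Call $y\ne k$ \emph{outer} if $k\to y$ or $\theta_y\notin\Pi$. By (2), an outer vertex has $\theta_y\ge\theta_k$ or $\theta_y\le\theta_k-\pi$. Put $\sigma_y=-1$ or $\sigma_y=1$ respectively. Then (B) gives
\begin{equation}\label{outer}
(\alpha_k,\alpha_y)=\sigma_yb_{ky}.
\end{equation}
It remains to check (B) for three kinds of pairs.

\emph{Pairs containing $k$.} An arrow $x\to k$ becomes $k\to x$, its scalar product stays negative, and $\theta'_k\le\theta'_x$. An arrow $k\to y$ becomes $y\to k$, and by~\eqref{outer} the new scalar product is negative exactly when $\theta_y\le\theta'_k$. Zero entries stay zero.

\emph{Pairs $x,y$ with $x\to k$ and $y$ outer.} Neither $\theta_x$ nor $\theta'_x$ equals $\theta_y$, since otherwise $x$ and $y$ would violate (3) at $k$. So (B) for this pair reads $(\alpha_x,\alpha_y)=\sigma_yb_{xy}$, both before and after the mutation. The new equality is the old one plus $b_{xk}$ times~\eqref{outer}.

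\emph{Pairs $x,y$ with $x\to k$ and $y\ne k$ not outer.} Here $b_{xy}$ and $(\alpha_x,\alpha_y)$ are unchanged, and both arguments lie in $\Pi$ before and after. Let $x,y$ be joined. By (3) at $x$, the vectors $p_x,p_y$ are not both parallel to $p_k$, and hence neither are $p'_x,p'_y$. So the two arguments differ by less than $\pi$. By (2), the argument of the tail is at most that of the head, both before and after. Thus (B) is preserved.
\end{proof}

The quiver $D(\f^*,1^*)$ contains $D(\f^*,1)$, $D(\f^*)$, $D(\f,1)$, $[\psi,\f,1]$ and $[\psi,1,\f]$. By~\eqref{equiv}, $D(\f^*,\psi)$ and $D(1^*,1)$ also occur in it, and they contain $[\psi,\f,\psi]$ and $[\psi,1,1]$. So all these quivers are mutation-finite.

Only $H_4=[\f,1,1]$ remains, and its finiteness is known~\cite{L,DT}. For completeness, the following set of quivers is closed under mutation (all chordless cycles are oriented, and the other arrows are arbitrary):
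\begin{itemize}
\item[-] the paths $[\f,1,1]$;
\item[-] the triangle $(1,1,1)$ with a leaf of weight $\f$;
\item[-] the triangle $(1,\f,\f)$ with a leaf of weight $1$ at an end of its side of weight $1$;
\item[-] the triangle $(\f,\f,\f)$ with a leaf of weight $1$;
\item[-] the square with consecutive weights $1,\f,1,\f$, and its mutation at one vertex.
\end{itemize}
Theorem~\ref{main} is proved.

\end{document}
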